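\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bN}{\mathbf N}
\newcommand{\bo}{\mathbf o}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\Xt}{{\widetilde X}}
\newcommand{\Ot}{{\widetilde\Omega}}
\newcommand{\Jt}{{\widetilde J}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Split subvarieties of horosymmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

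\begin{abstract}
Let $X$ be a normal equivariant embedding of a symmetric space in odd
characteristic, or of a space parabolically induced from one. We define
a standard Frobenius splitting of $X$ and determine all its compatibly
split subvarieties. They are the projections of generalised Richardson
varieties, they are indexed orbit by orbit by explicit pairs of Weyl
group elements, and they are globally $F$-regular. This contains the
classifications of Knutson, Lam and Speyer for flag varieties and of
Perrin for group embeddings, which we recover in every characteristic.
An example shows that the standard splitting does not exist on all
spherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a connected reductive group in characteristic
$p>0$. A horosymmetric variety is a normal $G$-variety whose open orbit
is a bundle over a flag variety $G/P$, the fibre being essentially a
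symmetric space for the Levi factor of $P$ (see Definition
\ref{def-horo}; the name is taken from Delcroix \cite{De}). Flag
varieties, horospherical varieties and group embeddings are
horosymmetric for every $p$. For $p\neq2$, so are all embeddings of all
symmetric spaces.

Since the work of Mehta and Ramanathan \cite{MR}, many varieties with a
$G$-action have been shown to be Frobenius split. The full list of
compatibly split subvarieties is known much more rarely. Hague
\cite{Hag} found it for $G/B$, and Knutson, Lam and Speyer \cite{KLS}
for $G/P$, where it consists of the projected Richardson varieties.
Building on results of He and Thomsen \cite{HT}, Perrin \cite{Pe} treated
complete group embeddings. There the list consists of the projected
generalised Richardson varieties, which he also proved to be normal.

A group is a very special symmetric space. For the other ones, De Concini
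and Springer \cite{DS} and Tange \cite{Ta} constructed splittings
compatible with the $G$-orbit closures. The closest result to ours is due
to Bao and Song \cite{BS}. They consider the double Bruhat cells of a
symmetric space, which come from Evens and Lu \cite{EL} and Bao
\cite{Bao}. They prove that the closures of these cells in any embedding
are simultaneously split and strongly $F$-regular, and globally
$F$-regular if the embedding is projective. Their main results do not
determine the other compatibly split subvarieties, either in the open
orbit or in the boundary.

We give the full list, for every horosymmetric variety. The open Borel
orbit of such a variety is the product of a Schubert cell and a torus.
It therefore carries a product splitting, which we call \emph{standard}.
Each horosymmetric homogeneous space $\Omega$ comes with two sets of
simple roots $J\subset I$ and with a partition into cells $\Omega_{x,w}$
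(see Definition \ref{def-cell}). The generalised Richardson varieties of
a toroidal embedding are the closures of the cells of its orbits.

\begin{thm}\label{main}
Let $X$ be a horosymmetric variety, not necessarily complete, and let
$f:\Xt\to X$ be any toroidal resolution.

1. The standard splitting extends to $X$. Its compatibly split
subvarieties are exactly the images under $f$ of the generalised
Richardson varieties of $\Xt$.

2. Every $G$-orbit $\Omega$ of $X$ is horosymmetric. If $J\subset I$ are
its sets of simple roots, the compatibly split subvarieties with generic
point in $\Omega$ are the closures of the cells
$$\Omega_{x,w},\qquad x\in W^I,\quad w\in W,\quad xw_J\le w.$$
These cells are non-empty, pairwise disjoint, irreducible, smooth and
affine. They cover $X$, and the closure of a cell is a union of cells.

3. Every compatibly split subvariety is globally $F$-regular. In
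particular it is normal and Cohen--Macaulay.
\end{thm}

For complete group embeddings, part 1 is the main theorem of \cite{Pe}.
Even in that case, part 3 strengthens the normality proved there. For
symmetric spaces, the varieties of \cite{BS} are the members of our list
which meet the open orbit.

In \cite{Pe} the cells are intersections of orbits of opposite Borel
subgroups. This is not suitable for symmetric spaces, where Borel orbit
closures need not be simultaneously split (see the introduction of
\cite{Ta}). We use instead morphisms $\beta_x$ from pieces of an orbit to
$G/B$. The main point is that the divisor of the splitting on each piece
is pulled back from $G/B$ (Lemma \ref{lem-div}). Fedder's criterion then
gives the classification on each orbit, without using \cite{KLS} or
\cite{Pe}. Normality in the toroidal case follows from an argument of
Brion \cite{Br}. As in \cite{KLS,Pe,Ta}, we descend to $X$ by a
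cohomological argument.

One would like to have the theorem for all spherical varieties. We show
in Section \ref{sec-sph} that it fails in this generality: the standard
splitting of the open Borel orbit need not extend even to the open
$G$-orbit. For $p=2$, we treat only the symmetric spaces of group type.

\subsection*{Notation}
The base field $k$ is algebraically closed of characteristic $p$.
Varieties are irreducible and subvarieties are closed unless otherwise
stated. We fix opposite Borel subgroups $B$ and $B^-$, with unipotent
radicals $U$ and $U^-$, and we put $T=B\cap B^-$. We write $\Delta$ for
the set of simple roots, $U_\alpha$ for a root subgroup and $W$ for the
Weyl group. A representative of $w\in W$ is denoted by $\dot w$.

For $I\subset\Delta$, let $P_I=L_IU_I$ be the corresponding parabolic
subgroup containing $B$, and let $U_I^-$ be opposite to $U_I$. We write
$L_I'$ for the derived group of $L_I$ and $\bar L_I$ for its adjoint
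group. Let $W_I$ be the Weyl group of $L_I$, $w_I$ its longest element
and $\rho_I$ half the sum of the positive roots of $L_I$. Let $W^I$ be
the set of shortest representatives of $W/W_I$. We put $w_0=w_\Delta$
and $\rho=\rho_\Delta$.

\section{Horosymmetric varieties}

\subsection{Definition and first properties}

\begin{defn}
A \emph{type} is a triple $(I,J,\theta)$, where $J\subset I\subset\Delta$
and $\theta$ is an automorphism of $\bar L_I$ with $\theta^2=1$
preserving the image of $T$. We require that $\theta$ be the identity on
the root subgroups of $L_J$ and send all other positive roots of $L_I$
to negative roots. If $p=2$, we also require that $\theta$ be the
identity on each simple factor that it preserves.
\end{defn}

For $p\ne2$, every involution of $\bar L_I$ is conjugate to one of this
form \cite[Section 1]{DS}. Given a type, let
$$\bS=\{l\theta(l)^{-1}\ |\ l\in\bar L_I\}\simeq\bar L_I/\bar L_I^\theta.$$
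This is a closed subvariety of $\bar L_I$ \cite{Ri2}, on which $P_I$
acts by twisted conjugation. Let $\bO=G\times^{P_I}\bS$ and $\bo=[1,1]$.
Let $\bX$ be the variety induced from $P_I$ to $G$ by the wonderful
compactification of $\bS$. The following statement is obtained by
induction from \cite[Section 3]{DS} if $p\ne2$. If $p=2$, then $\bS$ is
an adjoint group and one uses \cite[Section 6.1]{BK}.

\begin{thm}\label{thm-DS}
The variety $\bX$ is smooth and projective. It has a $T$-stable locally
closed subvariety $\bN\simeq\mathbb A^r$, containing $T\bo$ as an open
orbit, with the following properties.

1. The action map $U_J^-\times\bN\to\bX$ is an open immersion.

2. Each $G$-orbit meets $\bN$ in exactly one $T$-orbit. With a suitable
base point in this $T$-orbit, it is the pointed variety attached as
above to a type $(I',J,\theta')$ with $I'\subset I$.
\end{thm}

\begin{defn}\label{def-horo}
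A \emph{horosymmetric space} of type $(I,J,\theta)$ is a homogeneous
$G$-variety $\Omega$ with a point $o$ and a $G$-morphism
$\pi:\Omega\to\bO$ such that $\pi(o)=\bo$, the set $\pi^{-1}(T\bo)$ is
$To$, and the orbit map $T\to To$ is separable. A \emph{horosymmetric
variety} is a normal $G$-variety with an open orbit of this kind.
\end{defn}

\begin{example}
1. The spaces $G/H$ with $(P_I,P_I)\subset H\subset P_I$ have type
$(I,I,\mathrm{id})$.

2. A connected reductive group $G_1$ is horosymmetric for
$G=G_1\times G_1$. Here $B=B_1\times B_1^-$, $I=\Delta$, $J=\emptyset$,
and $\theta$ exchanges the factors.

3. Let $p\neq2$ and let $\theta$ be an involution of $G$. Let $H$ be a
closed subgroup containing $(G^\theta)^0$ whose image in the adjoint
group $\bar G$ is fixed by $\theta$. Then $G/H$ is horosymmetric with
$I=\Delta$, for suitable $B$ and $T$. Indeed the image of $T$ meets all
components of $\bar G^\theta$ \cite[Section 8]{Ri2}, and the Lie algebras
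of $U_J^-$, $T$ and $H$ span that of $G$.

4. If $\Omega$ is horosymmetric for $L_K$, then $G\times^{P_K}\Omega$ is
horosymmetric for $G$.
\end{example}

For a horosymmetric space $\Omega$ we write $A=To$, which is a quotient
torus of $T$. We denote by $q:\Omega\to G/P_I$ the projection and by $S$
its fibre over the base point. Thus $\Omega=G\times^{P_I}S$.

\begin{lemma}\label{lem-basic}
1. The action map $U_J^-\times A\to\Omega$ is an open immersion.

2. The group $U_I$ acts trivially on $S$, and $L_J'$ acts trivially on $A$.

3. The variety $S$ is affine, and some positive power of $\omega_S$ has
a nowhere vanishing $L_I$-invariant section.
\end{lemma}

\begin{proof}
1. Pull back the open subset $U_J^-\times T\bo$ by $\pi$.

2. The fibre $\pi^{-1}(\bo)$ lies in the torus $A$. Hence any connected
unipotent subgroup fixing $\bo$ fixes $o$. This applies to $U_I$, which
is normal in $P_I$, and to the root subgroups of $L_J$, which are
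normalised by $T$.

3. By 1 and homogeneity, $\pi$ is affine, so $S=\pi^{-1}(\bS)$ is affine.
By 1 again, the orbit map $L_I\to S$ is separable. So $S=L_I/H$ with $H$
smooth, and $H^0$ is reductive by \cite{Ri1}. Thus $H^0$ acts with
determinant one on the Lie algebras of $L_I$ and $H$, hence on $T_oS$.
\end{proof}

\subsection{Toroidal embeddings}

A horosymmetric variety $X$ is \emph{toroidal} if $\pi$ extends to a
morphism $\pi:X\to\bX$. A \emph{toroidal resolution} of $X$ is a proper
birational $G$-morphism $\Xt\to X$ with $\Xt$ toroidal; we do not ask
that $\Xt$ be smooth. One is obtained by normalising the closure of the
open orbit in $X\times\bX$. The next result is standard (compare
\cite[Section 1]{Ta}).

\begin{prop}\label{prop-local}
Let $X$ be toroidal and let $N=\pi^{-1}(\bN)$.

1. The variety $N$ is toric with open orbit $A$, and $U_J^-\times N\to X$
is an open immersion. Each $G$-orbit meets $N$ in exactly one $T$-orbit.

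2. Each $G$-orbit is horosymmetric, with the same set $J$ and with base
point in $N$. Its closure is normal.
\end{prop}

\begin{proof}
1. The inverse image of $U_J^-\times\bN$ is $U_J^-\times N$. So $N$ is
normal and irreducible, meets all orbits, and meets the open orbit in
$A$. The components of the complement of the open orbit are $G$-stable,
and they cut out the toric divisors of $N$. Two points of $N$ in the same
$G$-orbit thus lie on the same toric divisors. Hence they lie in the same
$T$-orbit.

2. The first assertion follows from 1 and Theorem \ref{thm-DS}.2, since
the orbits in $N$ are quotients of $A$ by subtori. The second holds
because toric orbit closures are normal and the translates of
$U_J^-\times N$ cover $X$.
\end{proof}

\subsection{Proper images of orbits}

\begin{lemma}\label{lem-fixed}
Let $S$ be an affine homogeneous variety under a connected reductive
group $L$, and let $Q\subset L$ be a parabolic subgroup. Assume that its
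unipotent radical $Q_u$ has a fixed point in $S$. Then all simple factors
of $L$ not contained in $Q$ act trivially on $S$. In particular $Q$ is
transitive on $S$.
\end{lemma}

\begin{proof}
Let $\mu$ be a cocharacter of the derived group of $L$ defining $Q$.
Embed $S$ as a closed orbit in an $L$-module $M$. Each non-zero weight
space of $\mu$ in $M^{Q_u}$ is $Q$-stable, so it contains an eigenvector
of a Borel subgroup of $L$ contained in $Q$. The weight of this vector is
dominant. Hence the weights of $\mu$ in $M^{Q_u}$ are non-negative.

If $s\in S$ is fixed by $Q_u$, then $s_0=\lim_{t\to0}\mu(t)s$ therefore
exists in $S$. Its connected stabiliser $H$ is reductive \cite{Ri1} and
contains $Q_u$ and the image of $\mu$. The attracting and repelling
unipotent subgroups of $\mu$ in $H$ have the same dimension. So $H$ also
contains the opposite radical $Q_u^-$. The groups $Q_u$ and $Q_u^-$
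generate the product of the simple factors in question. This normal
subgroup fixes $s_0$, so it acts trivially.
\end{proof}

\begin{prop}\label{prop-image}
Let $\Ot=G\times^{P_K}S$ be horosymmetric of type $(K,\Jt,\theta)$. Let
$f:\Ot\to\Omega$ be a proper $G$-morphism with $f_*\cO_\Ot=\cO_\Omega$,
whose restriction to $S$ is a closed immersion.

1. For some $I\supset K$, the action of $P_K$ on $S$ extends to $P_I$ and
$f$ is the natural map $G\times^{P_K}S\to G\times^{P_I}S$.

2. Let $I_0$ be the union of the connected components of $I$ not
contained in $K$. Then $L'_{I_0}$ acts trivially on $S$ and
$K\cap I_0\subset\Jt$. The space $\Omega$ is horosymmetric of type
$(I,\Jt\cup I_0,\theta)$, where $\theta$ is extended by the identity on
$\bar L_{I_0}$. The map $\pi:S\to\bS$ is unchanged.
\end{prop}

\begin{proof}
1. Let $H$ be the stabiliser of $f(o)$. The fibre $F=Ho$ of $f$ is
complete, connected and homogeneous, hence irreducible. The affine
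morphism $q:\Ot\to G/P_K$ is finite on $F$. The closed set
$Y=f^{-1}(f(S))=P_KF$ is irreducible of dimension $\dim S+\dim F$.

We claim that $Y$ is a union of fibres of $q$. By the Bruhat
decomposition, it suffices to show that $Y_z=\dot z^{-1}Y\cap S$ is empty
or equal to $S$ for each $z\in W$. This set is stable under the parabolic
subgroup $Q=L_K\cap\dot z^{-1}P_K\dot z$ of $L_K$. The radical
$Q_u=L_K\cap\dot z^{-1}U_K\dot z$ acts trivially on
$f(\dot z^{-1}Y)=\dot z^{-1}f(S)$. Since $f$ is injective on $S$, it acts
trivially on $Y_z$. Lemma \ref{lem-fixed} proves the claim.

It follows that $\dim q(Y)=\dim F$, so $q(Y)=q(F)$. This set is stable
under $P_K$ and homogeneous under $H$. Its stabiliser is thus a parabolic
subgroup $P_I\supset P_K$, and $q(Y)=P_I/P_K$. Hence $Y$ and
$f(Y)\simeq S$ are $P_I$-stable, and $f$ factors through
$G\times^{P_I}S\to\Omega$. This is a proper map of homogeneous varieties
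of the same dimension, so it is finite. It is an isomorphism because
$f_*\cO_\Ot=\cO_\Omega$.

2. The unipotent radical of $P_K\cap L_I$ acts trivially on $S$. By Lemma
\ref{lem-fixed}, so does $L'_{I_0}$. Lemma \ref{lem-basic}.1 then gives
$K\cap I_0\subset\Jt$. So $\theta$ is trivial on the first factor of
$\bar L_K=\bar L_{K\cap I_0}\times\bar L_{I\setminus I_0}$, and $\bS$ lies
in the second. The remaining assertions follow.
\end{proof}

\section{Generalised Richardson varieties}

\subsection{Definition and first properties}

Let $\Omega$ be horosymmetric of type $(I,J,\theta)$. For $x\in W^I$, let
$U^x=U^-\cap\dot xU_I^-\dot x^{-1}$ and
$$C_x=q^{-1}(B^-xP_I/P_I)\simeq U^x\times S,$$
where $(u,s)$ corresponds to $u\dot xs$. This is a smooth affine variety.
The group $\bar L_I$ acts on $P_I/B$, so we can define a morphism
$$\beta_x:C_x\to G/B,\qquad \beta_x(u\dot xs)=u\dot x\,\pi(s)\,\dot w_JB.$$

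Here is an intrinsic description. Let $\cB=G/B$ be the variety of Borel
subgroups. A point $\xi=go$ determines the parabolic subgroup
$P_\xi=gP_Ig^{-1}$ and, by transporting $\theta$, an automorphism
$\theta_\xi$ of its adjoint quotient. For $B'\in\cB$, the image $B'_\xi$
of $B'\cap P_\xi$ in this quotient is a Borel subgroup. Let
$\beta(B',\xi)\in\cB$ be the inverse image of $\theta_\xi(B'_\xi)$ in
$P_\xi$. For $s\in S$ we have $\theta_s=\mathrm{Int}(\pi(s))\circ\theta$.
Moreover $\theta$ sends the negative Borel subgroup of $\bar L_I$ to the
$w_J$-conjugate of the positive one. Hence $\beta_x(\xi)=\beta(B^-,\xi)$,
and $\beta_x$ is $B^-$-equivariant.

As $x\in W^I$, the group $U^-\cap\dot xP_J\dot x^{-1}$ lies in
$\dot xL_J'U_I\dot x^{-1}$, so it fixes $\dot xA$ pointwise. By Lemma
\ref{lem-basic}.1, the $B^-$-orbit $O_x=U^-\dot xA$ is open in $C_x$, and
\begin{equation}\label{eq-O}
O_x\simeq(U^-\cap\dot xU_J^-\dot x^{-1})\times A\simeq(B^-xw_JB/B)\times A.
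\end{equation}
The restriction of $\beta_x$ to $O_x$ is the first projection.

\begin{defn}\label{def-cell}
For $x\in W^I$ and $w\in W$, let $\Omega_{x,w}=\beta_x^{-1}(BwB/B)$. The
non-empty sets $\Omega_{x,w}$ are the \emph{cells} of $\Omega$. A
\emph{generalised Richardson variety} in a toroidal variety is the
closure of a cell of one of its orbits. Its image under a toroidal
resolution is a \emph{projected generalised Richardson variety}.
\end{defn}

The cells partition $\Omega$. They are the inverse images under $\pi$ of
the sets defined in the same way in $\bO$.

\begin{prop}\label{prop-cell}
The morphism $\beta_x$ is transverse to all $B$-orbits. The set
$\Omega_{x,w}$ is non-empty if and only if $xw_J\le w$. It is then smooth,
affine and irreducible, of dimension $\ell(w)-\ell(xw_J)+\dim A$.
\end{prop}

\begin{proof}
The Lie algebras of $B$ and $B^-$ span that of $G$. So any
$B^-$-equivariant morphism from a smooth variety to $G/B$ is transverse
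to the $B$-orbits. Thus $\Omega_{x,w}$ is smooth of pure codimension
$\ell(w_0)-\ell(w)$ in $C_x$. It is affine, being closed in
$C_x\times BwB/B$.

Partition $C_x\setminus O_x$ into finitely many smooth $B^-$-stable
locally closed pieces. Transversality on each piece shows that
$\Omega_{x,w}\cap O_x$ is dense in $\Omega_{x,w}$. By \eqref{eq-O}, this
intersection is the product of $A$ and the open Richardson variety
$(B^-xw_JB\cap BwB)/B$. The latter is non-empty exactly when $xw_J\le w$,
and is then irreducible of dimension $\ell(w)-\ell(xw_J)$ \cite{Ri3}.
\end{proof}

In particular $C_x$ has the dense cell $\Omega_{x,w_0}$, and
$S=\beta_1^{-1}(P_I/B)$ has the dense cell $\Omega_{1,w_I}$.

\begin{example}\label{ex-compare}
1. For $\Omega=G/P_J$, the map $\beta_x$ is inverse to the projection
$B^-xw_JB/B\to C_x$. The cells are the open projected Richardson
varieties of \cite{KLS}.

2. For $\Omega=G/G^\theta$, the cell $\Omega_{1,uw_0}$ is the double
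Bruhat cell $\mathring S_u$ of \cite{BS}.

3. Let $\Omega$ be an orbit in a toroidal embedding of a group $G_1$. A
point of $\Omega$ gives two parabolic subgroups of $G_1$ and an
isomorphism of their adjoint quotients. Its $B_1\times B_1$-orbit is
specified by three relative positions: that of $B_1$ with each parabolic
subgroup, and that of the two Borel subgroups induced by $B_1$ in the
common quotient (see \cite[Proposition 3.2]{Pe}). Its cell is specified
by these three and by the three analogous positions for $B_1^-$. So the
cells are the open generalised Richardson varieties of \cite{Pe}.
\end{example}

\begin{lemma}\label{lem-lift}
In the situation of Proposition \ref{prop-image}, let $y=w_Iw_K$ and
$x\in W^I$. Then $f$ maps $\widetilde C_{xy}\subset\Ot$ isomorphically
onto $C_x\subset\Omega$. It respects the maps $\beta$ and the
decompositions \eqref{eq-O}. In particular $f(\Ot_{xy,w})=\Omega_{x,w}$.
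\end{lemma}

\begin{proof}
Put $J=\Jt\cup I_0$. We have $y\in W_{I_0}$, $xy\in W^K$ and $yw_\Jt=w_J$.
The group $U^{xy}$ defined from $K$ equals the group $U^x$ defined from
$I$. Choose $\dot y\in L'_{I_0}$. It acts trivially on $S\subset\Omega$
and commutes with $\pi(S)\subset\bar L_{I\setminus I_0}$. Thus
$f(u\dot x\dot ys)=u\dot xs$ and
$u\dot x\dot y\pi(s)\dot w_\Jt B=u\dot x\pi(s)\dot w_JB$.
\end{proof}

\subsection{Generalised Richardson varieties in the toroidal case}

Let $\Omega$ be any orbit in a toroidal variety $X$.

\begin{lemma}\label{lem-noorbit}
If $(x,w)\ne(1,w_0)$, the closure of $\Omega_{x,w}$ in $X$ contains no
$G$-orbit.
\end{lemma}

\begin{proof}
Each orbit contains $U_J^-\times\{a\}$ for some $a\in N$. The orbit
$\Omega$ meets $U_J^-\times N$ in $O_1$. So $\Omega_{x,w}$ misses this
open set if $x\ne1$. If $x=1$ and $w\ne w_0$, it meets it in $R\times A$,
where $R$ is not dense in $U_J^-$.
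\end{proof}

\begin{prop}\label{prop-normal}
The generalised Richardson varieties of $X$ are normal.
\end{prop}

\begin{proof}
We let the two Borel subgroups vary and apply the method of \cite{Br}.
For $x\in W^I$ and $w\in W$, let $\cZ_{x,w}\subset\cB\times\cB\times\Omega$
be the set of triples $(B',B'',\xi)$ such that $(B'',P_\xi)$ is conjugate
to $(B^-,\dot xP_I\dot x^{-1})$ and $(B',\beta(B'',\xi))$ is conjugate to
$(B,\dot wB\dot w^{-1})$. This is a bundle of Schubert cells over
$G\times^{B^-}C_x$, so it is irreducible. Let $V_{x,w}$ be its closure in
$\cB\times\cB\times\overline\Omega$. Over the open orbit
$G/T\subset\cB\times\cB$, it restricts to
$G\times^T\overline{\Omega_{x,w}}$. It is thus enough to show that every
$V_{x,w}$ is normal.

Consider the $\mathbb P^1$-bundles $\varpi$ with source
$\cB\times\cB\times\overline\Omega$ obtained by projecting one factor
$\cB$ to $G/P_{\{\alpha\}}$, for $\alpha\in\Delta$. Call a subset
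$\varpi$-saturated if it is a union of fibres of $\varpi$. Each
$V=V_{x,w}$ has the following property.
\begin{itemize}
\item[$(*)$] Either $V$ is $\varpi$-saturated, or $V\to\varpi(V)$ is
birational and $\varpi^{-1}\varpi(V)$ is some $V_{x',w'}$.
\end{itemize}
For the first factor, this is the usual property of Schubert cells. For
the second, note that the partition into the sets $\cZ_{x,w}$ is given by
the relative positions of the three pairs $(B',P_\xi)$, $(B'',P_\xi)$ and
$(B'_\xi,\theta_\xi(B''_\xi))$. Since $\theta_\xi^2=1$, exchanging $B'$
and $B''$ permutes the members of this partition. This proves $(*)$.

We argue by descending induction on $\dim V$. The variety
$V_{1,w_0}=\cB\times\cB\times\overline\Omega$ is normal by Proposition
\ref{prop-local}. Let $V$ be another one, with normalisation
$\nu:V'\to V$, and let $\cF=\nu_*\cO_{V'}/\cO_V$. Suppose that
$\cF\ne0$, and let $\Gamma$ be an irreducible component of its support.
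As $V$ is $G$-stable, Lemma \ref{lem-noorbit} shows that it contains no
set $\cB\times\cB\times\{\xi\}$. So $\Gamma$ is not $\varpi$-saturated for
some $\varpi$. The support of $\cF$ does not contain the larger
irreducible set $\varpi^{-1}\varpi(\Gamma)$. It is therefore finite over a
neighbourhood of the generic point of $\varpi(\Gamma)$, and
$\varpi_*\cF\ne0$.

If $V$ were $\varpi$-saturated, so would be its non-normal locus and
$\Gamma$. By $(*)$ and induction, $\varpi$ thus maps $V$ birationally onto
a normal variety. Hence $\varpi_*\cO_V=\varpi_*\nu_*\cO_{V'}$. Moreover
$R^1\varpi_*\cO_V=0$, because $V$ is closed in a $\mathbb P^1$-bundle. So
$\varpi_*\cF=0$, a contradiction.
\end{proof}

\section{Frobenius splittings}

\subsection{General facts}

We view a splitting of a variety $Y$ as an additive map
$\phi:k(Y)\to k(Y)$ preserving $\cO_Y$, with $\phi(1)=1$ and
$\phi(a^pb)=a\phi(b)$. We abbreviate compatibly split to
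\emph{compatible}. We use the following facts; see \cite[Chapters 1 and
2]{BK}.

(a) Finite unions, intersections and irreducible components of compatible
closed subsets are compatible. Compatibility of a subvariety can be
checked on any open set meeting it. On a normal variety, splittings extend
over closed sets of codimension at least two. They descend along proper
maps $f$ with $f_*\cO=\cO$, and images of compatible subvarieties are then
compatible.

(b) If $Y$ is smooth, $\phi$ corresponds to a section of
$\omega_Y^{1-p}$. Let $g$ be a local equation of this section. Let $Z$ be
a smooth subvariety, with local equations $t_1,\dots,t_c$ having
independent differentials. By Fedder's criterion \cite{Fe}, $Z$ is
compatible if and only if
\begin{equation}\label{eq-fedder}
g\equiv h\,(t_1\cdots t_c)^{p-1}\pmod{t_1^p,\dots,t_c^p}
\end{equation}
for some $h$. The induced splitting of $Z$ then has local equation
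$h|_Z$. In particular $\phi$ vanishes on every proper compatible
subvariety, and to order exactly $p-1$ on a compatible prime divisor.

(c) Let $\sigma$ and $\sigma^-$ be the sections of line bundles on $G/B$
defining the reduced complements of the open orbits of $B$ and $B^-$.
Suitably scaled, $(\sigma\sigma^-)^{p-1}$ is a $T$-invariant splitting,
compatible with all Schubert and opposite Schubert varieties
\cite[Theorem 2.3.1]{BK}. We always equip $G/B$ with this splitting, and
$G/P_J$ with its direct image.

(d) A splitting of $Y$ lifts to the product of $Y$ with a torus. For a
character $\chi$, one sets $\phi(a\chi)=\phi(a)\chi^{1/p}$ if $\chi$ is a
$p$-th power, and $\phi(a\chi)=0$ otherwise. This rule is unchanged by a
change of trivialisation, so it defines a lift to any principal torus
bundle over $Y$. Inverse images of compatible subvarieties are compatible
and carry the lifted splitting. The rule also splits $Y\times N$ for $N$
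toric. The product of $Y$ with an orbit closure is compatible, and its
splitting is given by the same rule.

\begin{lemma}\label{lem-flag}
Let $Z$ be a $B$-orbit in $G/B$. At every point of $Z$, a local equation
$g$ of $\sigma^{p-1}$ satisfies \eqref{eq-fedder} with $h$ a unit. The
same holds for $\sigma^-$ and the $B^-$-orbits.
\end{lemma}

\begin{proof}
The section $\sigma^-$ is not identically zero on $Z$, and neither is the
induced splitting. So the assertion holds at a general point of $Z$, by
(b) and (c). It says that $g$ and $\cI_Z^{[p]}$ generate the ideal
$(\cI_Z^{[p]}:\cI_Z)$. This condition is invariant under $B$.
\end{proof}

Recall from \cite{SS} that a normal variety $Y$ is \emph{globally
$F$-regular} if, for each effective Weil divisor $E$, the map
$\cO_Y\to F^e_*\cO_Y(E)$ splits for some $e>0$. Smooth affine varieties
have this property, and it implies the Cohen--Macaulay property. The first
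part of the next lemma is a variant of \cite[Theorem 3.9]{SS}.

\begin{lemma}\label{lem-affine}
Let $Y$ be a normal variety with a splitting $\phi$. Let $V$ be a
non-empty affine open subset with compatible complement.

1. If $V$ is smooth, then $Y$ is globally $F$-regular.

2. Assume that $Y$ is complete, and let $Z$ be a compatible subvariety
meeting $V$. For any morphism of varieties $f:Y\to X$, the map
$f_*\cO_Y\to f_*\cO_Z$ is surjective.
\end{lemma}

\begin{proof}
If $t$ is a local equation of a compatible prime divisor and $a$ is
regular, then $\phi^e(t^{1-p^e}a)=t^{-1}\phi^e(ta)$ is regular. Hence, if
$\cJ\subset k(Y)$ is a coherent sheaf with $\cJ|_V\subset\cO_V$, then
\begin{equation}\label{eq-poles}
\phi^e(\cJ)\subset\cO_Y\qquad\text{for } e\gg0.
\end{equation}

1. Given $E$, choose $\psi:F^d_*\cO_V(E)\to\cO_V$ with $\psi(1)=1$. Apply
\eqref{eq-poles} to $\cJ=\psi(F^d_*\cO_Y(E))$. Then $\phi^e\circ\psi$ is
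the required splitting.

2. By Goodman's theorem \cite[Theorem II.6.1]{Har}, there is a blow-up
$g:Y'\to Y$ with centre outside $V$ such that $Y'\setminus g^{-1}(V)$ is
the support of an effective ample Cartier divisor $D$. Let $Z'$ be the
strict transform of $Z$. For $n\gg0$ we have $R^1(fg)_*\cI_{Z'}(nD)=0$.
By the Leray spectral sequence, $\cJ=g_*\cI_{Z'}(nD)$ satisfies
$R^1f_*\cJ=0$.

The sheaf $\cJ$ contains $\cI_Z$ and equals it on $V$. For $e\gg0$, the
functions in $\phi^e(\cJ)$ are regular by \eqref{eq-poles} and vanish on
$Z\cap V$. So they lie in $\cI_Z$. The maps $a\mapsto a^{p^e}$ and $\phi^e$
thus make $\cI_Z$ a direct summand of $\cJ$, as a sheaf of abelian groups.
Hence $R^1f_*\cI_Z=0$.
\end{proof}

\subsection{Existence of the standard splitting}

Let $\Omega$ be a horosymmetric space. For $x\in W^I$, the cell
$B^-xw_JB/B$ inherits a splitting from $G/B$. Let $\phi_x$ be its lift to
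$O_x$, defined by \eqref{eq-O} and (d). It is $T$-invariant.

\begin{defn}
The \emph{standard splitting} is the splitting $\phi=\phi_1$ of the open
subset $O_1\simeq U_J^-\times A$ of $\Omega$.
\end{defn}

\begin{lemma}\label{lem-div}
The splitting $\phi_x$ extends to $C_x$, and its divisor on $C_x$ is
$(p-1)\beta_x^*\dv(\sigma)$.
\end{lemma}

\begin{proof}
On $O_x$ the formula holds, by (b) and Lemma \ref{lem-flag} for
$\sigma^-$. We shall construct, for some $m>0$, a $T$-invariant section
$\tau$ of $\omega_{C_x}^{-m}$ with divisor $m\beta_x^*\dv(\sigma)$.
Viewing $\phi_x$ as a section, the quotient $\phi_x^{\otimes m}/\tau^{p-1}$
is then a $T$-invariant unit on $O_x$. The units of $O_x$ are the scalar
multiples of characters of $A$. So this quotient is constant, and the
lemma follows.

Take $m$ even and so divisible that $m\rho$ is trivial on the
scheme-theoretic centre of $L'_I$, and that $\omega_S^m$ has a nowhere
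vanishing invariant section $\eta$. The section $\sigma^m$ is given by a
function $\delta\in k[G]$ with
$$\delta(bgb')=(-m\rho)(b)\,\delta(g)\,(m\rho)(b')\qquad(b,b'\in B).$$
On $C_x=U^x\times S$, put $F(u,s)=\delta(u\dot x\,l\,\dot w_J)$, where
$l\in L_I'$ lifts $\pi(s)$. By the choice of $m$, this is a well defined
regular function. Its divisor is $m\beta_x^*\dv(\sigma)$.

For $t\in T$, the element $t_1=\dot xt\dot x^{-1}$ sends $(u,s)$ to
$(t_1ut_1^{-1},ts)$. If $t$ is central in $L_I$, then $\pi(ts)=\pi(s)$, and
$F$ is multiplied by the value at $t$ of $m(-x^{-1}\rho-\rho)$. If
$t\in L'_I$, then $\pi(ts)=t\pi(s)\theta(t)^{-1}$. Since
$\theta w_J\rho_I=-\rho_I$, the function $F$ is then multiplied by the
value at $t$ of $m(-x^{-1}\rho+\rho_I)$. In both cases the factor is
$\gamma(t)^m$, where
$$\gamma=-x^{-1}\rho-\rho+2\rho_I.$$
The two cases generate $T$, so this holds for all $t$.

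Now $-x^{-1}\rho-\rho$ is the sum of the negative roots $\alpha$ with
$x\alpha<0$. These include all negative roots of $L_I$. So $\gamma$ is the
sum of the roots of $\dot x^{-1}U^x\dot x$, and the pull-back by $t_1$ of
a volume form $du$ on $U^x$ is $\gamma(t)\,du$. Hence
$\tau=F\,(du)^{-m}\eta^{-1}$ is $T$-invariant.
\end{proof}

\begin{lemma}\label{lem-pieces}
The standard splitting extends to $\Omega$. The closure of each $C_x$ is
compatible, and the splitting induced on $C_x$ is $\phi_x$.
\end{lemma}

\begin{proof}
Let $P_J$ act on $A$ through $L_J$. Consider the principal $A$-bundle
$E=G\times^{P_J}A$ over $G/P_J$, with its lifted splitting. For $x\in W^I$,
the inverse image $E_x=U^-\dot xA$ of $B^-xP_J/P_J$ has compatible closure.
There is a $B^-$-equivariant isomorphism $j_x:E_x\to O_x$ given by
$u\dot xa\mapsto u\dot xa$. It carries the splitting of $E_x$ to $\phi_x$,
because the isomorphism $B^-xw_JB/B\to B^-xP_J/P_J$ respects the
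splittings.

Let $s=s_\alpha$ be a simple reflection with $x<sx\in W^I$. We claim that
$j_x$ and $j_{sx}$ glue to an isomorphism
$E_x\cup E_{sx}\to O_x\cup O_{sx}$. The root $x^{-1}\alpha$ is a root of
$U_I$. So $U_\alpha$ fixes $\dot xA$ pointwise, both in $E$ and in
$\Omega$. A point of $E_x$ or $O_x$ has the form $ru\dot xa$, with
$r\in U^-_{\{\alpha\}}$ and $u\in U_{-\alpha}$. If $u\ne1$, we have
$\dot su\in u'tU_\alpha$ with $u'\in U_{-\alpha}$ and $t\in T$. In both
spaces we get
$$\dot s\cdot ru\dot xa=
\begin{cases}
(\dot sr\dot s^{-1})\,u't\,\dot xa&\text{if } u\ne1,\\
(\dot sr\dot s^{-1})\,\dot s\dot xa&\text{if } u=1.
\end{cases}$$
So $O_x\cup O_{sx}$ is the union of the open subsets $O_x$ and
$\dot sO_x$ of $\overline{C_x}$, and similarly in $E$. Moreover the
isomorphism $\dot sj_x\dot s^{-1}:\dot sE_x\to\dot sO_x$ agrees with $j_x$
on $\dot sE_x\cap E_x$ and with $j_{sx}$ on $E_{sx}$. This proves the
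claim.

The claim for $x=1$ shows that $\phi$ is regular at the generic point of
each divisor in $\Omega\setminus C_1$. By Lemma \ref{lem-div}, it is regular
on $C_1$, hence on $\Omega$. The other assertions follow from the claim by
induction on $\ell(x)$.
\end{proof}

\begin{prop}\label{prop-classif}
Let $X$ be a $G$-variety with finitely many orbits, all horosymmetric.
Assume given a splitting of $X$ which is compatible with all orbit
closures and induces the standard splitting on each orbit. Then all cell
closures are compatible, and a closed subset is compatible if and only if
it is a union of cells. In particular the compatible subvarieties are
exactly the cell closures.
\end{prop}

\begin{proof}
Let $\xi\in\Omega_{x,w}$, and let $t_1,\dots,t_c$ be local equations of
$BwB/B$ at $\beta_x(\xi)$ with independent differentials. By
transversality, their pull-backs are local equations of the same kind for
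$\Omega_{x,w}$ in $C_x$. By Lemmas \ref{lem-flag} and \ref{lem-div}, a
local equation of $\phi_x$ satisfies \eqref{eq-fedder} for these
pull-backs, with $h$ a unit. By (b) and Lemma \ref{lem-pieces}, the closure
of $\Omega_{x,w}$ is compatible, and the splitting induced on
$\Omega_{x,w}$ vanishes nowhere.

A closed union of cells is therefore compatible. Conversely, let $Z$ be a
compatible closed subset meeting a cell. The intersection is compatible in
this cell, so by (b) it is the whole cell.
\end{proof}

\begin{prop}\label{prop-exist}
The standard splitting extends to any horosymmetric variety $X$. If $X$ is
toroidal, it satisfies the assumptions of Proposition \ref{prop-classif}.
\end{prop}

\begin{proof}
By (a) we may assume $X$ toroidal. The splitting is regular on the open
orbit by Lemma \ref{lem-pieces}, and on $U_J^-\times N$ by (d). Since
$U_J^-\times N$ meets all orbits, these two open sets cover $X$ up to
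codimension two. The second assertion follows from (d) and Proposition
\ref{prop-local}.
\end{proof}

\subsection{Normality of projected generalised Richardson varieties}

The action on $\bX$ factors through the adjoint group of $G$. For that
group the map $T\to T\bo$ is separable, so $\bX$ is a toroidal
horosymmetric variety.

\begin{lemma}\label{lem-ample}
There is an affine open subset $\mathbf V\subset\bX$ which is a union of
cells and meets every $G$-orbit.
\end{lemma}

\begin{proof}
We take $G$ adjoint. Let $\partial$ be the divisor $\bX\setminus\bO$, and
let $E$ be the closure of $\bO\setminus\bO_{1,w_0}$. This is a divisor,
since $\bO_{1,w_0}$ is affine. It is compatible, so it is a union of cells,
and it contains no orbit by Lemma \ref{lem-noorbit}. It remains to see that
$E$ is ample, for we can then take $\mathbf V=\bX\setminus E$.

The splitting has no zero on the open cell. By (b), its divisor is
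$(p-1)(\partial+E)$. We compare it with the usual anticanonical section
(see \cite[Section 1]{Ta}). Take the vector fields given by a basis of
$\mathrm{Lie}(U_J^-)$ and by elements of $\mathrm{Lie}(T)$ lifting a basis
of $\mathrm{Lie}(T\bo)$. Their exterior product has divisor $\partial$ on
$U_J^-\times\bN$. It vanishes outside the open $B^-$-orbit, since the
fields are tangent to the $B^-$-orbits. So its divisor is $\partial+D$,
where $D$ is effective and supported exactly on the complement of
$U_J^-\times\bN$. The translates of $D$ are linearly equivalent, and their
complements are affine and cover $\bX$. Thus $D$ is ample, and
$(p-1)E\sim(p-1)D$.
\end{proof}

\begin{prop}\label{prop-surj}
Let $f:\Xt\to X$ be a toroidal resolution and $Z\subset\Xt$ a generalised
Richardson variety. Then $f_*\cO_Z=\cO_{f(Z)}$, and $f(Z)$ is normal.
\end{prop}

\begin{proof}
Choose normal equivariant completions $X'$ of $X$ and $\Xt'$ of $\Xt$
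\cite{Su}. The normalised closure of $\Xt$ in $\Xt'\times X'\times\bX$ is a
toroidal resolution of $X'$. Since $f$ is proper, it restricts to $f$ over
$X$. So we may assume $X$ and $\Xt$ complete.

Let $Z=\overline{\Omega_{x,w}}$. By Proposition \ref{prop-local}, there is
a chain
$$\Xt=\overline{\Omega^0}\supset\overline{\Omega^1}\supset\dots\supset
\overline{\Omega^n}=\overline\Omega\supset\overline{C_x}\supset Z,$$
where the orbit $\Omega^i$ has codimension $i$. Its members are generalised
Richardson varieties, so they are normal and compatible. For each step we
give an affine open subset $V$ of the larger variety which is a union of
cells and meets the smaller one.
\begin{itemize}
\item For $\overline{\Omega^i}\supset\overline{\Omega^{i+1}}$, take
$V=(\Omega^i\cup\Omega^{i+1})\cap\pi^{-1}(\mathbf V)$. The set
$\Omega^i\cup\Omega^{i+1}$ meets $N$ in the product of $\mathbb A^1$ and a
torus. So its map to $\bX$ is affine, and $V$ is affine.
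\item For $\overline\Omega\supset\overline{C_x}$, take the inverse image
under $q$ of the open $B$-orbit of $G/P_I$. It is affine because $q$ is.
It is a union of cells because $q$ factors through each map $\beta_{x'}$.
\item For $\overline{C_x}\supset Z$, take $V=C_x$.
\end{itemize}
In each case the complement of $V$ is compatible, by Proposition
\ref{prop-classif}. By Lemma \ref{lem-affine}.2, the map
$\cO_X=f_*\cO_\Xt\to f_*\cO_Z$ is surjective. This is the first assertion.
The second follows since $Z$ is normal.
\end{proof}

\subsection{Compatibly split subvarieties}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{prop-classif} and \ref{prop-exist} and by (a), the
standard splitting extends to $X$, and all projected generalised Richardson
varieties are compatible.

Let $\Omega$ be an orbit of $X$. Choose an orbit $\Ot=G\times^{P_K}S$ which
is closed in $f^{-1}(\Omega)$. Then $\overline\Omega$ is compatible and
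$\Ot\to\Omega$ is proper. The closures of $\Ot$ and $S$ are generalised
Richardson varieties. By Proposition \ref{prop-surj}, we have
$f_*\cO_\Ot=\cO_\Omega$, and $\cO_\Omega\to f_*\cO_S$ is surjective. As $S$
is affine and proper over $\Omega$, it is finite over $\Omega$. So
$S\to\Omega$ is a closed immersion, and $\Omega$ is horosymmetric by
Proposition \ref{prop-image}.

By Lemma \ref{lem-lift}, $f$ maps $\widetilde O_y$ isomorphically onto the
open subset $O_1$ of $\Omega$, respecting \eqref{eq-O}. It commutes with the
splittings induced from $\Xt$ and $X$. By Lemma \ref{lem-pieces} for $\Ot$,
the splitting induced on $\Omega$ is therefore the standard one.

Thus Proposition \ref{prop-classif} applies to $X$. With Proposition
\ref{prop-cell}, it gives part 2. By Lemma \ref{lem-lift}, each cell closure
in $X$ is the image of a cell closure in $\Xt$, which gives part 1. Finally,
a cell closure is normal by Proposition \ref{prop-surj}. Its dense cell is
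smooth and affine with compatible complement. So Lemma \ref{lem-affine}.1
gives part 3.
\end{proof}

\begin{cor}
If $X$ is complete, the standard splitting is the only splitting compatible
with the closures of all cells of codimension one.
\end{cor}

\begin{proof}
On the smooth locus, its divisor is $p-1$ times the sum of these closures.
By (b), any other such splitting is its product with a regular function,
which must be constant.
\end{proof}

By Example \ref{ex-compare}, on complete embeddings of a group or of
$G/G^\theta$ the standard splitting is thus the splitting of
\cite[Proposition 5.1]{Pe}, respectively of \cite{BS}.

\begin{example}
Let $p\ne2$ and let $X$ be the space of symmetric $3\times3$ matrices, with
$G=\mathrm{GL}_3$. The orbit of rank $t$ has
$L_I=\mathrm{GL}_t\times\mathrm{GL}_{3-t}$, and $J$ is the set of simple
roots of the second factor. For $t=0,1,2,3$ there are $1,7,12,6$ pairs
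$(x,w)$. So $X$ has $26$ compatible subvarieties. For the group embedding of
all $3\times3$ matrices, the same sets occur in both factors of
$\mathrm{GL}_3\times\mathrm{GL}_3$, and one gets $1+7^2+12^2+6^2=230$.
\end{example}

\section{Other spherical varieties}\label{sec-sph}

The standard splitting makes sense on any open Borel orbit of the form
$U_J^-\times To$. We give an example where it does not extend, whatever the
choice of $o$.

Let $p\ne2$ and $H=\mathrm{SL}_2\times\mathrm{SL}_2\subset\mathrm{Sp}_4$. Let
$G=\mathrm{Sp}_4\times H$ act on $\Omega=\mathrm{Sp}_4$ by
$(g,h)z=gzh^{-1}$. The stabiliser in $H$ of a general Lagrangian plane is a
diagonal $\mathrm{SL}_2$. The remaining data of a general point of $G/B^-$
are three distinct lines in its standard representation. So $B^-$ has an
open orbit $O$ in $\Omega$ with central stabiliser, and
$O\simeq U^-\times To$ for every $o\in O$.

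\begin{prop}
There is no $o\in O$ for which the standard splitting of $U^-\times To$
extends to $\Omega$.
\end{prop}

\begin{proof}
Let $\lambda_1,\lambda_2$ be the fundamental weights of $\mathrm{Sp}_4$, with
simple modules of dimensions $4$ and $5$. Let $\lambda',\lambda''$ be those of
$H$, with modules $M',M''$. The first two modules restrict to $H$ as
$M'\oplus M''$ and $(M'\otimes M'')\oplus k$. Their matrix coefficients give
functions $f_1,\dots,f_4$ on $\Omega$ with $f_i(bz)=\mu_i(b)f_i(z)$ for
$b\in B^-$, where
$$\mu_1=\lambda_1+\lambda',\quad\mu_2=\lambda_1+\lambda'',\quad
\mu_3=\lambda_2+\lambda'+\lambda'',\quad\mu_4=\lambda_2.$$
These weights add up to $2\rho$. The ring $k[\Omega]$ is factorial, and a
non-constant semi-invariant has a non-zero dominant weight for
$\mathrm{Sp}_4$. So the $f_i$ are distinct primes.

Let $u:O\to U^-$ be the projection defined by $o$. For each fundamental weight
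$\lambda$ of $G$, let $v_\lambda$ be a highest weight vector of the simple
module $M_\lambda$. Let $F_\lambda\in k[O]$ be the coordinate of
$uv_\lambda$ of lowest weight. The product of the $F_\lambda$ is an equation
of $u^*\dv(\sigma)$ and has $T$-weight $-2\rho$. Trivialise $\omega_\Omega$
by an invariant form. Up to a scalar, the standard splitting is then
$(f_1f_2f_3f_4\prod_\lambda F_\lambda)^{p-1}$, since both are $T$-invariant
and have the same divisor on $O$. Suppose that it is regular on $\Omega$.

The $U^-$-translates of $F_\lambda$ span all coordinates of $uv_\lambda$,
including the constant $1$. Along any component of $\Omega\setminus O$, the
order of $F_\lambda$ is thus the least order of these coordinates, and is at
most $0$. Hence the denominators $h_\lambda$ of the $F_\lambda$ have a product
dividing $f_1f_2f_3f_4$, and $\Psi_\lambda=h_\lambda\,uv_\lambda$ is a
morphism $\Omega\to M_\lambda$. If $\mu$ is the weight of $h_\lambda$, then
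$$\Psi_\lambda(bz)=(\mu-\lambda)(b)\;b\,\Psi_\lambda(z)\qquad(b\in B^-).$$
So $\Psi_\lambda$ is a $B^-$-eigenvector of weight $\lambda-\mu$ in the
$G$-module $k[\Omega]\otimes M_\lambda$. Therefore $\mu-\lambda$ is dominant.

In particular no $h_\lambda$ is constant. Up to scalars, the four $h_\lambda$
are thus the four $f_i$ in some order. If $h_\lambda=f_4$, then
$\lambda=\lambda_2=\mu$, so $\Psi_\lambda$ is $G$-equivariant. Its values are
isotropic vectors of the five-dimensional orthogonal representation. Hence
$\Psi_\lambda(1)$ is a non-zero isotropic vector fixed by $H$. But the
$H$-fixed vectors form a non-isotropic line. This is a contradiction.
\end{proof}

\begin{remark}
The proposition concerns the standard splitting only. It does not exclude
that $\Omega$ has other splittings whose compatible subvarieties can be
described.
\end{remark}

\end{document}
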